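# Homeostasis at Stable Equilibria of Signed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The combinatorial theory of infinitesimal homeostasis lists the homeostasis types and patterns of an input-output network. It does not say which of them survive when the interactions have given signs and the equilibrium must be stable. We answer this question for networks of any size. If self-couplings are unrestricted, a signed network can be homeostatic at a linearly stable equilibrium if and only if it has an incoherent feedforward loop, or a negative feedback loop that is not contained in a *cascade*. The same condition characterizes non-monotonic dose response and perfect adaptation. A refinement decides each homeostasis type and pattern in polynomial time. We also treat networks with prescribed self-couplings whose interactions may act with lags. There, stable homeostasis is possible if and only if *reversing* negative feedback loops can produce an incoherent feedforward loop.

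## 1 Introduction

An organism is homeostatic when some quantity, such as a concentration in the blood, barely moves while the environment changes. In a differential equation model, this quantity is a coordinate $x_o$ of a stable equilibrium that depends on an input $\mathcal I$. Golubitsky and Stewart [9] proposed studying the points where $x_o'(\mathcal I)=0$, called points of *infinitesimal homeostasis*.

Wang et al. [14] showed that this equation factors into *homeostasis types*, which can be read from the network. Duncan et al. [7] attached to each type a *homeostasis pattern*, the set of nodes that are homeostatic along with the output. These results let the couplings take arbitrary values and use only the invertibility of the Jacobian. In applications one usually knows which arrows activate and which inhibit, and only stable equilibria are observed. Together, these two constraints can exclude some or all of the types.

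Which signed networks can be homeostatic at a stable equilibrium? Ma et al. [10] searched three-node enzyme networks numerically and found two mechanisms, incoherent feedforward and negative feedback with a buffer node. Araujo and Liotta [2] and Bhattacharya et al. [5] derived structural requirements for larger networks. Monotone systems theory [1] shows that a non-monotonic response needs negative feedback or incoherent feedforward. For self-degrading nodes, Yu and Sontag [15, 16] proved that without incoherent feedforward one also needs a positive feedback loop disjoint from an input-output path. The conditions of [1, 15, 16] are not sufficient. In economics the same question concerns the scope of Samuelson's correspondence principle: when do signs and stability fix the sign of an entry of the inverse Jacobian? See Bassett et al. [3].

We give necessary and sufficient conditions. Theorems 2.6 and 2.7 allow arbitrary self-couplings, as in [7, 14]. Theorem 2.8 allows self-couplings to be prescribed as negative, but permits lags.

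### 1.1 Signed Networks and Stable Homeostasis

A *signed input-output network* $\mathcal G$ is a finite directed graph with node set $V$, an input node $\iota$, an output node $o$, and a sign $s(e)=\pm1$ on each arrow $e$. We allow $\iota=o$. We also allow parallel arrows, so an interaction of unknown sign is a pair of opposite arrows. We assume that $\mathcal G$ is a *core network*: each node lies on a walk from $\iota$ to $o$.

Consider a smooth system $\dot x=f(x,\mathcal I)$ in which only $f_\iota$ depends on $\mathcal I$, with $f_{\iota,\mathcal I}\neq0$. It is *admissible* at an equilibrium if its Jacobian there has the form
$$J_{vu}=\sum_{e:\,u\to v}s(e)\,w_e$$
for some *weights* $w_e>0$.

Every node is assumed to have a negative self-loop, representing degradation. We call $\mathcal G$ *free* if every node also has a positive self-loop. The self-couplings $J_{vv}$ are then arbitrary real numbers, and we omit the self-loops from the graph.

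We work with $A=-J$, and call $A$ *stable* if its eigenvalues have positive real parts. Let $\mathcal Q$ be the set of matrices $A$ allowed by $\mathcal G$, and let $\mathcal S\subset\mathcal Q$ consist of the stable ones. The *gain from $u$ to $v$* is $g_{vu}=(A^{-1})_{vu}$. With $g=g_{o\iota}$, implicit differentiation gives $x_o'=f_{\iota,\mathcal I}\,g$.

**Definition 1.1.** The network $\mathcal G$ *supports stable homeostasis* if $g$ vanishes somewhere on $\mathcal S$. ◇

The sign of a walk is the product of the signs of its arrows. A *feedback loop* is a simple directed cycle with at least two nodes. An *incoherent feedforward loop* is a pair of simple paths from $\iota$ to $o$ with opposite signs.

### 1.2 Homeostasis Types

Deleting row $\iota$ and column $o$ of $A$ gives the *homeostasis matrix* $H$, and $g=\pm\det H/\det A$. Permuting rows and columns makes $H$ block triangular with fully indecomposable diagonal blocks. These are the *homeostasis blocks*, and their determinants are the irreducible factors of $\det H$ [6, 14]. Homeostasis is *of type $B$* when $B$ is the only singular block.

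### 1.3 Example of Direct Calculation

Consider the free network with positive arrows $\iota\to o$ and $\iota\to a\to b\to\iota$, and a negative arrow $b\dashv a$. Write $A[X]$ for the principal submatrix on a set $X$ of nodes. Homeostasis means $\det A[a,b]=0$. In that case
$$\det A[\iota,a,b]=-J_{a\iota}J_{ba}J_{\iota b}<0,$$
so the equilibrium is unstable, despite the negative feedback.

Now add a positive arrow $a\to\iota$, which does not change $H$. Take
$$J_{\iota\iota}=-2,\quad J_{aa}=-3,\quad J_{bb}=2,\quad J_{oo}=-1,\quad J_{ab}=-6,$$
and let the other weights be $1$. Then $\det A[a,b]=0$. The characteristic polynomial of $J$ is $(\lambda+1)(\lambda^3+3\lambda^2+\lambda+1)$, so the equilibrium is stable.

In the first network, signals enter the negative loop only at $a$ and leave only from $b$. The loop therefore acts like a single node. We will show that this is the only way in which negative feedback in a free network can fail to produce homeostasis.

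### 1.4 Structure of the Paper

Section 2 introduces the combinatorial notions and states the main theorems. Section 3 outlines the proofs and collects the linear algebra. Section 4 treats cascades. Sections 5, 6 and 7 prove Theorems 2.6, 2.7 and 2.8, respectively. Section 8 describes what remains open.

## 2 Aspects of Signed Networks

### 2.1 Cascades and the Skeleton

Networks are free in this subsection and the next.

**Definition 2.1.** A *cascade* is a simple path $v_1\to\cdots\to v_k$, with $k\ge1$, such that for every $i<k$:

(a) $v_i\ne o$, and every arrow out of $v_i$ ends in $\{v_1,\dots,v_{i+1}\}$;

(b) $v_{i+1}\neq\iota$, and every arrow into $v_{i+1}$ starts in $\{v_i,\dots,v_k\}$.

Its *back arrows* are the arrows $v_j\to v_i$ with $i<j$. The *skeleton* of $\mathcal G$ is obtained by deleting the back arrows of all cascades. ◇

Thus a cascade is entered only at its first node, is left only from its last, and has no forward shortcuts. It is determined by its first node and its length. The skeleton can therefore be found in polynomial time.

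**Definition 2.2.** *Switching* by $\gamma:V\to\{\pm1\}$ multiplies the sign of each arrow $u\to v$ by $\gamma(u)\gamma(v)$. A network is *balanced* if some switching makes all its arrows positive. ◇

Switching is the change of variables $x_v\mapsto\gamma(v)x_v$, so it preserves stability and homeostasis.

### 2.2 The Feedback Hull of a Block

We need the description of the blocks from [14], in the following equivalent form. A node is *super-simple* if it lies on every path from $\iota$ to $o$. List these nodes in their order along a simple path as $\iota=\rho_0,\dots,\rho_m=o$. Since none can be bypassed:

$(\ast)$ Along any walk, the index rises by at most one from each super-simple node to the next.

There are two classes of blocks, each with an associated node set $K$.

- **Structural.** Let $\rho=\rho_{j-1}$ and $\rho'=\rho_j$. Consider the walks from $\rho$ to $\rho'$ with no super-simple interior node, and let $K$ be the set of their interior nodes. The block has rows $K\cup\{\rho'\}$ and columns $K\cup\{\rho\}$. Arrows $\rho\to\rho'$ are called *direct*.
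- **Appendage.** Delete the super-simple nodes, and let $K$ is a strong component of what remains that lies in no structural set. The block is $A[K]$.

Property $(\ast)$ gives the block triangular form. An appendage block is fully indecomposable because $K$ is strongly connected. A structural block is fully indecomposable because no node of $K$ separates $\rho$ from $\rho'$.

**Definition 2.3.** Let $B$ be a block with $K\ne\emptyset$. Let $S\supseteq K$ be the set of nodes that are both upstream and downstream from $K$. The *feedback hull* $\mathcal G_B$ is the subnetwork induced on $S$, together with $\rho,\rho'$ if $B$ is structural. It has no designated input or output.

The *skeleton of $\mathcal G_B$* is obtained by deleting the back arrows of those cascades of $\mathcal G_B$ that lie inside $K$ or avoid $K$. Direct arrows are never deleted. If $K=\emptyset$, the skeleton consists of the direct arrows alone. ◇

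### 2.3 Lags and Reversals

In this subsection the network need not be free, and self-loops count as arrows.

**Definition 2.4.** To insert a *lag* on an arrow $e:u\to v$, keep $e$ and add a new node $z$. Give $z$ a negative self-loop, a positive arrow $u\to z$, and an arrow $z\to v$ of sign $s(e)$. A *lag expansion* of $\mathcal G$ is the result of inserting finitely many lags on arrows of $\mathcal G$. Self-loops and repetitions are allowed. ◇

A lag lets part of an interaction pass through an intermediate species.

For the next definition, regard the input as a positive arrow from outside that ends at $\iota$.

**Definition 2.5.** To *reverse* a negative feedback loop, do the following simultaneously for each of its arrows $e:u\to v$. Move the head of every arrow ending at $v$ to $u$, and multiply the sign of that arrow by $-s(e)$. This includes $e$ itself, self-loops, and the input arrow. ◇

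Each arrow of the loop becomes a negative self-loop, so the operation can be repeated. The new input node is the head of the input arrow. Reversal is a signed form of Mason's inversion of signal flow graphs [11].

### 2.4 Characterization of Stable Homeostasis

**Theorem 2.6 (Stable Homeostasis).** *For a free network $\mathcal G$, the following are equivalent.*

(a) *$\mathcal G$ supports stable homeostasis.*

(b) *The skeleton of $\mathcal G$ is unbalanced.*

(c) *$\mathcal G$ has an incoherent feedforward loop, or a negative feedback loop that is not contained in a cascade.*

By Proposition 3.3, these are also exactly the free networks that admit a stable non-monotonic response, and exactly those that admit stable perfect adaptation.

**Theorem 2.7 (Stable Types and Patterns).** *Let $B$ be a homeostasis block of a free network. Homeostasis of type $B$ occurs at a stable equilibrium if and only if the skeleton of $\mathcal G_B$ is unbalanced. In that case the homeostasis pattern of $B$ also occurs at a stable equilibrium.*

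Both criteria can be checked in polynomial time.

**Theorem 2.8 (Feedback Reduces to Feedforward).** *Let $\mathcal G$ be any signed network, free or not. Some lag expansion of $\mathcal G$ supports stable homeostasis if and only if a sequence of reversals, possibly empty, turns $\mathcal G$ into a network with an incoherent feedforward loop.*

**Examples 2.9.**

(a) The six-node network of [7, Figure 1] is strongly connected and has nine arrows. Definition 2.3 deletes no arrow for any of its four blocks. Hence the $32$ balanced signings support no stable homeostasis, and each of the other $480$ signings supports all four patterns.

(b) Take the free network $\iota\to o$, $\iota\to a\to b\to\iota$, $a\dashv\iota$. The appendage type $\{a\}$ occurs at a stable equilibrium. The type $\{b\}$ does not, because $\iota\to a$ is a cascade of its hull.

(c) In the free network $\iota\to a\to\iota$, $\iota\to o\dashv\iota$, the type $\{a\}$ occurs at a stable equilibrium. So a buffer node need not lie on any negative feedback loop.

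(d) Take $\iota\to o$ and a chain of two-node loops $\iota\rightleftarrows a\rightleftarrows b\rightleftarrows c$, with only negative self-loops. Let the first loop be negative and the last positive. The necessary conditions of [15, 16] then hold. If the middle loop is positive, reversing the first gives an incoherent feedforward loop. If it is negative, the reversals produce only two other networks, and neither has one. Stable homeostasis is then impossible, whatever the lags. ◇

## 3 Overview of Proofs

Collapsing each cascade to a node turns a network with balanced skeleton into a monotone one, and this excludes homeostasis. For the converse we make one node slow and almost unstable, so that the signal through that node controls the gain. An induction then traps every inconsistent arrow in a cascade. Theorem 2.7 follows by applying this result to the inside and the outside of a block. Theorem 2.8 rests on a description of the connected components of $\{\det A>0\}$.

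Let $w(P)$ be the product of the numbers $s(e)w_e$ along a path $P$. The entries of the adjugate of $A$ are given by the path formula [12]
$$N_{vu}:=g_{vu}\det A=\sum_P w(P)\det A[V\setminus P],\tag{3.1}$$
where $P$ runs over the simple paths from $u$ to $v$. We also use the fact that $\det A[X]$ is irreducible when $X$ is strongly connected [6, Theorem 9.2.4].

The first lemma is the usual separation of time scales, as in Fisher and Fuller [8].

**Lemma 3.1.** *Suppose $A[Y]$ and its Schur complement in $A$ are stable. Then multiplying the rows outside $Y$ by a small $\varepsilon>0$ makes $A$ stable. In particular, this applies when $A[V\setminus c]$ is stable and $\det A>0$.*

*Proof.* As $\varepsilon\to0$, $|Y|$ of the eigenvalues tend to those of $A[Y]$. The others, divided by $\varepsilon$, tend to those of the Schur complement. ∎

**Lemma 3.2.**

(a) *$\mathcal S$ is nonempty, open in $\mathcal Q$, and connected.*

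(b) *A minor that is not identically zero takes both signs near each of its zeros in $\mathcal S$.*

(c) *If an irreducible minor $p$ vanishes somewhere on $\mathcal S$, and $p$ does not divide a polynomial $q$, then $p=0\ne q$ at some point of $\mathcal S$.*

*Proof.* (a) Openness is clear. For $A\in\mathcal S$, the ray $A+tI$, $t\geq0$, stays in $\mathcal S$. It enters the convex set of strictly diagonally dominant matrices in $\mathcal Q$ with positive diagonal, all of which are stable.

(b) A minor is affine in each entry, hence harmonic. So it has no local extremum unless it is constant.

(c) By (b), the zeros of $p$ separate a ball and have codimension one. The common zeros of coprime polynomials have codimension at least two. ∎

We will often show that a minor vanishes on $\mathcal S$ by finding both signs. Strict signs survive small perturbations and positive row scalings. In such constructions we may therefore delete arrows, by giving them weight zero, and apply Lemma 3.1.

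Suppose $A[V\setminus c]$ is invertible. Put
$$\alpha_c=N_{c\iota}/N_{cc},\qquad \beta_c=N_{oc}/N_{cc},\qquad\delta_c=\det A/N_{cc}.$$
Thus $\alpha_\iota=1$. For $c\neq\iota$ we have $\alpha_c=\sum_{u\ne c}J_{cu}\,(A[V\setminus c]^{-1})_{u\iota}$, the signal that arrives at $c$ from $\iota$. The quantity $\beta_c$ has the symmetric description. Block inversion gives
$$g=g^{c}+\alpha_c\beta_c/\delta_c,\tag{3.2}$$
where $g^c$ is the gain of $A[V\setminus c]$, taken to be zero if $c\in\{\iota,o\}$. Only $\delta_c$ depends on $A_{cc}$, and it does so with slope $1$.

**Proposition 3.3.** *Suppose $\det B$ vanishes somewhere on $\mathcal S$. Then homeostasis of type $B$, with the pattern of $B$, occurs at a stable equilibrium. It can be realized with $x_o''\ne0$. It can also be realized with $x_o$ independent of $\mathcal I$.*

*Proof.* The pattern of $B$ consists of the nodes $\kappa$ that are forced to be homeostatic, which are those for which $\det B$ divides $N_{\kappa\iota}$. By Lemma 3.2(c), choose $A\in\mathcal S$ with $\det B=0$ at which the other blocks, the other $N_{\kappa\iota}$, and some partial derivative of $\det B$ are nonzero. This gives the type and the pattern.

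At this point $\partial g/\partial A_{vu}=-g_{ov}g_{u\iota}\ne0$ for some allowed entry $A_{vu}$. Let $\mathbf e_v$ denote the coordinate vectors. The system $\dot x=-Ax+\mathcal I\mathbf e_\iota+x_u^2\mathbf e_v$ has $x_o'(0)=0$ and $x_o''(0)=2g_{ov}g_{u\iota}^2\neq0$.

For perfect adaptation use power-law kinetics [13]:
$$\dot x_v=x_v\Big(a_v\,\mathcal I^{(\mathbf e_\iota)_v}\prod_u x_u^{-A_{vu}}-b_v\Big).$$
The unique positive equilibrium satisfies $A\log x=\log(a/b)+\mathbf e_\iota\log\mathcal I$. Since $g=0$, the output is independent of $\mathcal I>0$ for all positive rate constants $a,b$. The Jacobian is similar, by a positive diagonal matrix, to $-\operatorname{diag}(b)A$. So the equilibrium is stable for all $a$ and $\mathcal I$, and for all $b$ near $(1,\dots,1)$. ∎

## 4 Properties of Cascades

Networks are free in Sections 4–6. We say that $v$ *dominates* $u$ if every path from $\iota$ to $u$ visits $v$. We say that $u$ *postdominates* $v$ if every path from $v$ to $o$ visits $u$. Write $v\prec u$ if $v\ne u$ and both conditions hold.

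**Lemma 4.1.** *The maximal cascades partition $V$. Their forward arrows, and the arrows between different maximal cascades, belong to the skeleton. Conditions (b) and (c) of Theorem 2.6 are equivalent.*

*Proof.* Consecutive nodes of a cascade satisfy $v_i\prec v_{i+1}$. A node $v$ has at most one out-neighbor $u$ with $v\prec u$, since each of two such neighbors would be closer to $o$ than the other. The same holds for in-neighbors. Also, $\prec$ increases the distance from $\iota$. Hence the steps $v\to u$ with $v\prec u$ form disjoint paths, and cascades are intervals of these paths. By Definition 2.1, the union of two overlapping cascades is a cascade. This proves the first two statements.

The head of a back arrow dominates its tail, and the tail postdominates the head. So no simple path from $\iota$, or to $o$, uses a back arrow. The skeleton is therefore a core network with the same simple paths from $\iota$ to $o$ as $\mathcal G$.

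A feedback loop that uses a back arrow $v_j\to v_i$ stays in the cascade, because $\{v_1,\dots,v_{j-1}\}$ can be left only through $v_j$. Conversely, every feedback loop inside a cascade uses a back arrow. Thus (c) fails exactly when the skeleton has no negative cycle and no incoherent feedforward loop. This says that all its walks from $\iota$ to $o$ have the same sign. That property is equivalent to balance: take $\gamma(v)$ to be the sign of any walk from $\iota$ to $v$. ∎

**Lemma 4.2.** *Suppose the nodes of a network are partitioned into cascades, and every arrow other than their back arrows is positive. Let $A$ be stable and let $K$ be a union of these cascades. Then $A[K]$ is invertible. Its gain from the first node of a cascade to the last node of a cascade is nonnegative, and is positive if a path in $K$ joins them.*

*Proof.* Consider $Ax=y$, with $y$ supported on first nodes. Let $C=(v_1,\dots,v_k)$ be one of the cascades, and put $\pi_C=\prod_{i<k}J_{v_{i+1}v_i}>0$. The equations of $v_2,\dots,v_k$ involve only $C$, and they determine $x$ on $C$ from $x_{v_k}$. By Cramer's rule, the terms from $C$ in the equation of $v_1$ then sum to $(\det A[C]/\pi_C)\,x_{v_k}$.

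So $Ax=y$ reduces to a square system for the values at the last nodes. Its matrix $M$ has diagonal entries $\det A[C]/\pi_C$ and nonpositive off-diagonal entries. It is invertible exactly when $A$ is. In the same way, $A[K]$ reduces to a principal submatrix of $M$.

Apply this reduction to $A+tI$. We get invertible matrices $M(t)$, $t\ge0$, whose diagonal entries tend to $+\infty$. By the Perron–Frobenius theorem, the least real part of an eigenvalue of $M(t)$ is itself an eigenvalue. It is continuous in $t$, never zero, and eventually positive. Hence $M(0)$ is a nonsingular M-matrix. Its principal submatrices are nonsingular M-matrices too. Their inverses are nonnegative, with a positive entry wherever there is a path [4, Chapter 6]. ∎

## 5 Networks That Support Stable Homeostasis

We prove the following stronger form of Theorem 2.6.

**Proposition 5.1.** *For $\sigma=\pm1$, the following are equivalent.*

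(a) *$\sigma g>0$ on $\mathcal S$.*

(b) *$\sigma\alpha_c\beta_c\ge0$ for every node $c$ and every $A\in\mathcal Q$ with $A[V\setminus c]$ stable.*

(c) *The skeleton is balanced, and the simple paths from $\iota$ to $o$ have sign $\sigma$.*

Lemmas 4.1 and 4.2 show, after switching, that (c) implies (a). If (b) fails, choose $A_{cc}$ so that $\delta_c$ is small and positive. Then $\sigma g<0$ by (3.2), and Lemma 3.1 shows that (a) fails.

It remains to deduce (c) from (b). We use induction on $|V|$, the case of one node being trivial. Assume (b) in the next two lemmas. Turning all arrows around and exchanging $\iota$ with $o$ transposes $A$ and preserves (b). We refer to this as *symmetry*.

**Lemma 5.2.** *After a switching with $\gamma(\iota)\gamma(o)=\sigma$, every simple path that starts at $\iota$ or ends at $o$ is positive. Every negative arrow $u\to v$ then satisfies $v\prec u$.*

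*Proof.* Suppose two simple paths $P,P'$ from $\iota$ to some node $c$ have opposite signs. Choose $c,P,P'$ with least total length. Let $z$ be the last node of $P'$ before $c$ that lies on $P$. By minimality, the two segments from $\iota$ to $z$ have the same sign. So we may replace the segment of $P'$ by that of $P$. Now $(P\cup P')\setminus c$ is a tree directed away from $\iota$, and the two paths end with different arrows.

On $V\setminus c$, give the tree arrows weight $1$, set the diagonal entries to $1$, and delete the other arrows. This matrix is stable. Since $c$ is upstream from $o$, a small generic perturbation, with generic weights on the arrows out of $c$, gives $\beta_c\neq0$. The weights of arrows into $c$ affect neither $A[V\setminus c]$ nor $\beta_c$. Making one or the other final arrow dominant gives $\alpha_c$ either sign. This contradicts (b).

So all simple paths from $\iota$ to $c$ have one sign $\gamma(c)$. By symmetry, those from $c$ to $o$ have one sign $\gamma'(c)$. For large diagonal entries, (3.1) shows that $\alpha_c$ and $\beta_c$ have these signs. Hence $\gamma\gamma'=\sigma$, and switching by $\gamma$ proves the first claim.

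Every arrow on such a path is now positive. If $v$ does not dominate $u$, an arrow $u\to v$ lies on a simple path from $\iota$. If $u$ does not postdominate $v$, it lies on a simple path to $o$. ∎

**Lemma 5.3.** *After this switching, every negative arrow is a back arrow of a cascade.*

*Proof.* Fix a negative arrow $e:u\to v$. Call a path $L=(v_1,\dots,v_k)$ containing $u$ and $v$ a *ladder* if:

1. $v_1\prec v_k$, and $L$ is a shortest path from $v_1$ to $v_k$;
2. in the induced network $\mathcal G[L]$, with input $v_1$ and output $v_k$, no cascade other than $L$ contains both $u$ and $v$.

Condition 1 has several consequences. The network $\mathcal G[L]$ has no forward shortcuts, so its cascades are intervals of $L$. The node $v_1$ dominates every node of $L$, and $v_k$ postdominates every node of $L$. The forward arrows of $L$ therefore lie on simple paths from $\iota$, and they are positive. In particular, $e$ points backward.

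A shortest path from $v$ to $u$ is a ladder, by Lemma 5.2. Let $L$ be a longest ladder. The strong component of $\mathcal G[L]$ containing $e$ is a cascade of $\mathcal G[L]$. By condition 2, $\mathcal G[L]$ is strongly connected.

We claim that $L$ is a cascade of $\mathcal G$. The requirements on $\iota$ and $o$ follow from domination and postdomination. By symmetry, it suffices to exclude an arrow $v_i\to z$ with $i<k$ and $z\notin L$. Suppose there is one. Then $v_k$ postdominates $z$.

**The node $z$ dominates $v_1$.** Then $z\prec v_k$. Since $z$ can be reached from $\iota$ without visiting $v_1$, every path from $z$ to $L$ enters $L$ at $v_1$. So a shortest path from $z$ to $v_1$, followed by $L$, is a shortest path $L'$ from $z$ to $v_k$.

Consider a cascade of $\mathcal G[L']$ containing $u$ and $v$. It meets $L$ in a cascade of $\mathcal G[L]$, so it contains $L$. Because of the arrow $v_i\to z$, it also contains $z$. Thus $L'$ is a longer ladder, a contradiction.

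**The node $z$ does not dominate $v_1$.** We show that $\alpha_z\beta_z$ takes both signs. By (3.1), the gains of $A[L]$ from $v_1$ to $v_j$, and from $v_j$ to $v_k$, are respectively
$$\frac{\pi_j\det A[v_{j+1},\dots,v_k]}{\det A[L]}\qquad\text{and}\qquad\frac{\pi'_j\det A[v_1,\dots,v_{j-1}]}{\det A[L]}.\tag{5.1}$$
Here $\pi_j,\pi_j'>0$ are products of forward couplings. Let $\{v_{l+1},\dots,v_k\}$ be the strong component of $v_k$ in $\mathcal G[v_{i+1},\dots,v_k]$, so that $i\le l<k$. The minor $T=\det A[v_{l+1},\dots,v_k]$ is irreducible.

Give $\mathcal G[L]$ the input $v_1$ and the new output $v_l$. This is a core network with fewer nodes than $\mathcal G$. Its cascades are intervals of $L$, and they are also cascades for the output $v_k$. But $L$ is not one of them. By condition 2, its skeleton contains $e$, and hence a negative cycle. By the induction hypothesis and Lemma 3.2(a), its gain vanishes at a stable matrix. By (5.1), **$T$ vanishes at some stable $A[L]$.**

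Put $Y=V\setminus(L\cup\{z\})$. Delete all arrows into $z$ except $v_i\to z$. Fix the remaining entries outside $A[L]$ generically, with $A[Y]$ stable. Then multiply the weights of the arrows from $L$ to $Y$ by $\varepsilon$. For each stable $A[L]$, the matrix $A[V\setminus z]$ is stable for small $\varepsilon$, because it is block triangular at $\varepsilon=0$.

Paths from $\iota$ through $Y$ enter $L$ only at $v_1$, and by assumption there is such a path (possibly trivial). So at $\varepsilon=0$, the quantity $\alpha_z$ is a fixed nonzero multiple of the gain of $A[L]$ from $v_1$ to $v_i$.

Next consider the response of $A[V\setminus z]$ to the arrows out of $z$. Let $b_j$ be the total coupling from $z$ to $v_j$, directly or through $Y$. These numbers are not all zero, since $z$ is upstream from $v_k$. At $\varepsilon=0$, the response at $v_k$ is $R/\det A[L]$, where
$$R=\sum_j b_j\,\pi_j'\det A[v_1,\dots,v_{j-1}].$$
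This is a nonzero polynomial in $A[L]$, since its summands have different degrees in the diagonal entries.

If $o=v_k$, then $\beta_z$ is the response at $v_k$. Otherwise $o\in Y$, and $v_k$ is the only node of $L\cup\{z\}$ with a path to $o$ through $Y$. In that case $\beta_z$ is the response at $v_k$ times $\varepsilon$ times a fixed nonzero number.

Therefore, up to a fixed nonzero constant and positive factors, $\alpha_z\beta_z$ tends to
$$T\cdot\det A[v_{i+1},\dots,v_l]\cdot R$$
as $\varepsilon\to0$. The first factor involves $A_{v_kv_k}$ and the other two do not, so $T$ does not divide them. By Lemma 3.2(b,c), the product takes both signs at stable matrices $A[L]$. For small $\varepsilon$ this contradicts (b). ∎

*Proof of Proposition 5.1 and Theorem 2.6.* Lemmas 5.2 and 5.3 give (c), which completes the induction. Since $\mathcal S$ is connected, $g$ has no zero on $\mathcal S$ exactly when Proposition 5.1(a) holds for some $\sigma$. Theorem 2.6 now follows from Lemma 4.1. ∎

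## 6 Stable Homeostasis Types

If $K=\emptyset$, then $\det B=\pm J_{\rho'\rho}$ and the criterion of Theorem 2.7 is immediate. We therefore assume $K\neq\emptyset$.

**Lemma 6.1.**

(a) *If $B$ is appendage, some super-simple node lies on every walk that leaves $K$ and returns.*

(b) *Let $B$ be structural. Among the nodes outside $K$, let $U$ consist of those reachable from $\iota$ without visiting $\rho'$. Let $W$ consist of those that reach $o$ without visiting $\rho$. Then:*

- *$U$ and $W$ are disjoint.*
- *Arrows leaving $K$ end in $U\cup\{\rho'\}$, and arrows entering $K$ start in $W\cup\{\rho\}$.*
- *Each node of $U$ reaches $\rho$ within $U$, and $\rho'$ reaches each node of $W$ within $W$.*
- *Every path from $U$ to $W$ meets $K$ or uses a direct arrow.*

*Proof.* (a) Consider paths with no super-simple interior node. Let $p$ be least such that one leads from $\rho_p$ to $K$. Let $q$ be greatest such that one leads from $K$ to $\rho_q$. By $(\ast)$, $q\le p+1$. Equality would put $K$ in a structural set, so $q\le p$.

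A walk that leaves $K$ and returns must meet a super-simple node. The first one has index at most $p$, and the last has index at least $p$. By $(\ast)$, the walk visits $\rho_p$.

(b) A node of $U\cap W$ splits a walk from $\iota$ to $o$ into a first part avoiding $\rho'$ and a second part avoiding $\rho$. By $(\ast)$, the node lies in $K$, which is impossible. The statement about arrows follows from the definitions.

A path to $o$ from a node of $U\setminus\{\rho\}$ must visit $\rho$ before it meets $K\cup\{\rho'\}$, since otherwise that node would lie in $W$. This and its symmetric counterpart give the last two statements. ∎

We split the hull into two core networks. An *entry* of $K$ is the head of an arrow of $\mathcal G_B$ entering $K$. An *exit* is the tail of one leaving $K$.

- The *inner network* is $\mathcal G[K]$ with a new input node and a new output node. The input sends a positive arrow to each entry. Each exit sends a positive arrow to the output.
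- The *outer network* is $\mathcal G[S\setminus K]$, without the direct arrows, together with a new input node and a new output node. The input becomes the tail of each arrow from $K$ to $S\setminus K$. The output becomes the head of each arrow from $S\setminus K$ to $K$. These arrows keep their signs. The outer network is absent if $S=K$.

The nontrivial cascades used in Definition 2.3 are the cascades of these two networks that avoid the new nodes. Direct arrows make no difference here, since $\rho$ must be last, and $\rho'$ first, in any cascade avoiding $K$. Dropping the new nodes from a cascade does not change its back arrows.

**Proposition 6.2.** *If the skeleton of $\mathcal G_B$ is balanced, then $\det B\ne0$ on $\mathcal S$.*

*Proof.* Switch so that this skeleton is positive. The set $S$ is a union of strong components of $\mathcal G$, so $A[S]$ is stable whenever $A$ is. By Lemma 4.1, applied to the inner and outer networks, $S$ is partitioned into cascades as in Lemma 4.2, and $K$ is a union of them. Hence $A[K]$ is invertible. This settles the appendage case.

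In the structural case,
$$\det B=\pm\det A[K]\,\big(J_{\rho'\rho}+J_{\rho'K}\,A[K]^{-1}J_{K\rho}\big).$$
The vectors $J_{K\rho}$ and $J_{\rho'K}$ are nonnegative, and are supported on first and last nodes of cascades, respectively. The bracket is positive by Lemma 4.2. ∎

**Proposition 6.3.** *If $B$ is appendage and $\det B\neq0$ on $\mathcal S$, then the skeleton of $\mathcal G_B$ is balanced.*

*Proof.* By connectedness, $\det A[K]>0$ on $\mathcal S$. Let $e:p\to i$ and $f:j\to q$ be arrows of $\mathcal G_B$ entering and leaving $K$. By Lemma 6.1(a), some path leads from $q$ to $p$ outside $K$. Give $e$ weight $1$ and $f$ weight $\varepsilon$. Delete all other arrows between $K$ and its complement.

Choose a stable $A[V\setminus K]$, and let $h$ be its gain from $q$ to $p$. Choose $c\in K$ and a matrix $A[K]$ with $A[K\setminus c]$ stable. Let $\alpha,\beta,\delta$ be the quantities in (3.2) at $c$, for $\mathcal G[K]$ with input $i$ and output $j$. For small $\varepsilon$, the matrix $A[V\setminus c]$ is stable.

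Eliminating $V\setminus K$ adds $\varepsilon s(e)s(f)h$ to $J_{ij}$. Hence
$$\frac{\det A}{\det A[V\setminus c]}=\delta-\varepsilon\,s(e)s(f)\,h\,\alpha\beta+O(\varepsilon^2),$$
with an error independent of $A_{cc}$. If $s(e)s(f)h\alpha\beta<0$, we can choose $A_{cc}$ so that $\det A[K]<0<\det A$. Lemma 3.1 then gives a contradiction.

So the product is always nonnegative. Now $h$ and $\alpha\beta$ depend on separate variables, and neither vanishes identically. There is therefore a sign $\sigma(e,f)$ such that, for all choices,
$$\sigma(e,f)\,\alpha\beta\geq0\qquad\text{and}\qquad\sigma(e,f)\,s(e)s(f)\,h\ge0.$$
By Proposition 5.1, the gain from $i$ to $j$ of every stable $A[K]$ has sign $\sigma(e,f)$.

Fix $c$ and a generic matrix. Then $\sigma(e,f)=\gamma(i)\gamma'(j)$, where $\gamma(i)=\operatorname{sign}\alpha$ and $\gamma'(j)=\operatorname{sign}\beta$. If $i$ is both an entry and an exit, then $\gamma(i)=\gamma'(i)$, because the gain from $i$ to itself is positive for large diagonal entries. So a switching on $K$ makes every $\sigma(e,f)$ positive.

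The inner and outer networks now have nonnegative gain at stable matrices, and hence positive gain by Lemma 3.2(b). By Proposition 5.1, their skeletons become positive under switchings that equal $+1$ at the new nodes. The inner switching must equal $+1$ at all entries and exits. The two switchings together make the skeleton of $\mathcal G_B$ positive. ∎

**Proposition 6.4.** *If $B$ is structural and $\det B\neq0$ on $\mathcal S$, then the skeleton of $\mathcal G_B$ is balanced.*

*Proof.* By Lemma 6.1(b), choose a spanning tree of $U$ directed toward $\rho$, and a spanning tree of $W$ directed away from $\rho'$. Keep these trees, the direct arrows, and all arrows that meet $K$. Give the tree arrows weight $1$. Give the nodes outside $K\cup\{\rho,\rho'\}$ diagonal entry $1$, and eliminate them.

The Schur complement is the general matrix of a free network $\mathcal G^+$ on $K\cup\{\rho,\rho'\}$. In $\mathcal G^+$, arrows from $K$ to $U$ have been redirected to $\rho$, and arrows from $W$ to $K$ start at $\rho'$. With input $\rho$ and output $\rho'$, its homeostasis matrix is $B$. By Lemmas 3.1 and 3.2, its gain has one sign at stable matrices. By Proposition 5.1, we may switch so that its skeleton is positive.

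In $\mathcal G^+$, the node $\rho$ has at least two out-neighbors and $\rho'$ has at least two in-neighbors, because no node of $K$ is super-simple. So the nontrivial cascades of $\mathcal G^+$ are exactly those of $\mathcal G_B$ inside $K$. Thus the skeleton arrows inside $K$ are positive. So are the direct arrows, the arrows from $\rho$ to $K$, and the arrows from $K$ to $\rho'$.

Take a stable matrix on $S\setminus K$ with the direct arrows deleted, and extend it by the identity to a matrix $D$ on $V\setminus K$. Let $f:j\to q$ leave $K$ and $e:p\to i$ enter $K$, with $p,q\in S$. Let $h$ be the gain of $D$ from $q$ to $p$. We claim that $s(e)s(f)h\ge0$. If $q\in U$ and $p\in W$, then $h=0$ by Lemma 6.1(b). Three cases remain.

**$q\in U$ and $p=\rho$.** Suppose $s(f)h<0$. Choose a simple path $P$ from $\rho$ to $\rho'$, with interior in $K$, that avoids $j$. Add a branch in $K$ from $P\setminus\rho'$ to $j$, so as to form a tree directed away from $\rho$. All its arrows are positive. Keep only $D$, this tree and $f$. Put $1$ on the diagonal in $K\setminus j$.

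First let $A_{jj}$ and the last weight on $P$ be zero. Then $A[V\setminus j]$ is stable, and its Schur complement is a positive multiple of $-s(f)h>0$. Both properties persist for a small positive last weight and small $|A_{jj}|$. But $\det B=\pm w(P)A_{jj}$ changes sign with $A_{jj}$. By Lemma 3.1, this is a contradiction.

**$q=\rho'$ and $p\in W$.** This follows by symmetry.

**$q=\rho'$ and $p=\rho$.** Here $e$ and $f$ are positive. Suppose $h<0$. Apply Proposition 5.1 to the core of the outer network with input $\rho'$ and output $\rho$. It gives a node $c$ and a new choice of $D$ for which $D[V\setminus(K\cup\{c\})]$ is stable and $\alpha_c\beta_c<0$. Let $\nu=\operatorname{adj}(D)_{\rho\rho'}$. Choose $D_{cc}$ so that $\det D=0$. Then $\nu<0$ by (3.2).

There are internally disjoint paths $P_1,P_2$ from $\rho$ to $\rho'$, with interiors in $K$, such that $P_2$ has an interior node $r$. If there is a direct arrow, take it as $P_1$; otherwise use Menger's theorem. Keep only $D$ and these paths, which have weights $p_1,p_2>0$. Put $1$ on the diagonal in $K\setminus r$. Then
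$$\det A[V\setminus r]=\det D-p_1\nu,\qquad\det B=\pm(A_{rr}p_1+p_2),$$
$$\det A=A_{rr}\det D-\nu\,(A_{rr}p_1+p_2).$$

Make one weight on $P_1$ so small that $A[V\setminus\{c,r\}]$ is stable. Next decrease $D_{cc}$ slightly, so that $\det D<0<\det A[V\setminus r]$. Near $A_{rr}=-p_2/p_1$ we have $\det A>0$, while $\det B$ changes sign. Applying Lemma 3.1 at $c$ and then at $r$ gives a contradiction.

The claim shows that the outer network has nonnegative gain at stable matrices, and hence positive gain. By Proposition 5.1, its skeleton becomes positive under a switching equal to $+1$ at the new nodes. This switching equals $+1$ at $\rho$ and $\rho'$ when they are present, since positive arrows join them to the new nodes. It therefore makes the whole skeleton of $\mathcal G_B$ positive. ∎

*Proof of Theorem 2.7.* Combine Propositions 6.2–6.4 with Proposition 3.3. ∎

## 7 Prescribed Self-Couplings

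We now drop the assumption that $\mathcal G$ is free. Let the weight vector $w$ range over the closed orthant, and put $F(w)=\det A(w)$.

View each arrow as an edge of a bipartite graph, joining the column of its tail to the row of its head. A *matching* is a set of edges that uses each row and each column exactly once. We identify it with its indicator weight vector. Two matchings are *adjacent* if they differ along a single alternating cycle.

Let $M_0$ be a matching of negative self-loops. Let $\Omega$ be the connected component of $\{F>0\}$ that contains $M_0$. Adding a small constant to all weights along a path shows that the positive points of $\Omega$ form a connected set.

### 7.1 Stability and the Component $\Omega$

Eliminating the new nodes of a lag expansion leaves a matrix $A(w)$ with the same gain. We call $w$ its *effective weights*.

**Lemma 7.1.** *The effective weights of stable matrices of lag expansions are exactly the positive points of $\Omega$.*

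*Proof.* Let $\widetilde A$ be such a matrix. For $t\geq 0$, eliminating the new nodes from $\widetilde A+tI$ leaves $A(w(t))+tI$. Here $w(t)$ is positive, continuous and bounded, and the determinant is positive. Absorb $t$ into the weights of $M_0$. We obtain a path in $\{F>0\}$ from $w(0)$ to a point where the weight of $M_0$ dominates every row. Such points lie in $\Omega$.

Conversely, let $w\in\Omega$ be positive. Join a positive point near $M_0$ to $w$ by a path $w(t)$ in $\Omega$, $0\le t\le1$, that is piecewise linear in logarithmic coordinates. Since $F$ is homogeneous, $e^{\lambda t}w(t)$ also lies in $\Omega$. For large $\lambda$, all its coordinates increase. Approximate it within $\Omega$ by finitely many steps, each of which increases one weight.

The initial matrix is stable. Realize each step by a new lag on the corresponding arrow. The Schur complement at the new node has the sign of the ratio of the new and old values of $F$, so it is positive. By Lemma 3.1, making that node slow preserves stability. Finally, divide the whole matrix by $e^\lambda$. ∎

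### 7.2 Components and Matchings

The next two lemmas hold for any matrix whose entries are signed sums of distinct nonnegative weights.

**Lemma 7.2.** *In an $n\times(n+1)$ matrix, let $F_a,F_b$ be the minors omitting columns $a\ne b$. Every point of $\{F_aF_b\neq0\}$ can be joined within this set to a point with support $M_a\cup M_b$. Here $M_a,M_b$ are matchings of the two submatrices that differ along a single alternating path from $a$ to $b$.*

*Proof.* Both minors are affine in the weights of any one row or column. If three of those weights are positive, move them along a line on which $F_a$ and $F_b$ are constant until one vanishes. In column $a$ or $b$, two positive weights suffice, because one minor does not depend on them. Repeat until the support has maximum degree two, and degree one at $a$ and $b$.

The support still contains a matching for each minor. The symmetric difference of these matchings contains a path from $a$ to $b$. By the degree bounds, that path is a whole component of the support. So each minor is a signed monomial times the determinant $R$ of the remaining part.

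Since $R$ is linear in each row, some weight in a given row contributes a term with the sign of $R$. Decrease the other weights of that row linearly to zero; $R$ keeps its sign. Doing this for every row leaves a matching. ∎

**Lemma 7.3.** *Let $F$ be plus or minus the determinant of a square matrix. Each component of $\{F>0\}$ contains a matching. Two matchings lie in the same component if and only if they are joined by a chain of adjacent matchings with $F>0$.*

*Proof.* The first claim follows from the last paragraph of the previous proof. On the segment between two adjacent matchings with $F>0$, the function $F$ is a sum of two monomials with positive coefficients. So a chain stays in one component.

For the converse, use induction on the size of the matrix. Size one is clear. Expand along the first row:
$$F=\sum_e w_eF_e(w'),$$
where $w'$ denotes the weights in the other rows. If $F>0$, then $F_e(w')>0$ for some $e$. By induction, the matchings in the component of $w'$ in $\{F_e>0\}$ are joined by chains. Adding $e$ to them determines a chain class $\kappa_e(w')$ of matchings with $F>0$. This class is locally constant in $w'$.

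Suppose also that $F_f(w')>0$. If $e$ and $f$ are parallel, then $F_e=F_f$, and exchanging $e$ for $f$ is an adjacency. Otherwise, Lemma 7.2 moves $w'$ to a point where $F_e$ and $F_f$ are single monomials, given by matchings $M_e$ and $M_f$. These matchings lie in the respective components, and $M_e\cup\{e\}$ is adjacent to $M_f\cup\{f\}$. In both cases $\kappa_e(w')=\kappa_f(w')$.

We have defined a locally constant function on $\{F>0\}$. It assigns to each matching its own chain class, which proves the lemma. ∎

*Proof of Theorem 2.8.* Append the input to $A$ as an extra column. Given a matching $M$, permute the rows and change their signs so that the edges of $M$ become negative self-loops. Call the resulting network $\mathcal G_M$. Row operations do not change the gain.

A matching $M'$ adjacent to $M$ corresponds to a cycle $C$ of $\mathcal G_M$, and $F(M')=-\operatorname{sign}(C)\,F(M)$. If $C$ is a negative feedback loop, then $\mathcal G_{M'}$ is obtained by reversing it. If $C$ is a negative self-loop, the network is unchanged. By Lemma 7.3, the networks obtainable from $\mathcal G$ by reversals are exactly the $\mathcal G_M$ with $M\in\Omega$.

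Apply Lemma 7.2 to the input column and column $o$. Every point of $\Omega$ with $g\ne0$ can be moved, keeping $Fg\ne0$, to a point supported on a matching $M\in\Omega$ and one simple input-output path of $\mathcal G_M$. There $g$ has the sign of that path, with the input arrow included. Conversely, every such pair gives a point of $\Omega$. Hence the signs of $g$ on $\Omega$ are exactly the signs of the simple input-output paths in the networks $\mathcal G_M$, $M\in\Omega$.

The numerator of $g$ is affine in each weight. By Lemma 7.1 and the argument of Lemma 3.2(b), some lag expansion supports stable homeostasis exactly when both signs occur. This certainly happens if some $\mathcal G_M$ has an incoherent feedforward loop.

Suppose none has, so that each $\mathcal G_M$ has a single path sign. Let $\mathcal G_{M'}$ be obtained from $\mathcal G_M$ by reversing $C$. Choose a simple input-output path $P$ of $\mathcal G_M$ that misses $C$ or meets it in a single arc. Such a path is obtained from any simple path by following $C$ from the first intersection to the last.

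For all weights with support $M\cup P\cup C$, we have $F>0$, and $g$ has the sign of $P$ by (3.1). Now let the weights of $M'$ dominate. Formula (3.1) in $\mathcal G_{M'}$ shows that this network has a path of the same sign. So reversals preserve the path sign, and only one sign occurs. ∎

**Remark 7.4.** The deformation in this proof keeps $\det H\neq0$, so every block keeps the sign of its determinant. Hence $B$ is singular for some stable lag expansion if and only if $\det B$ takes both signs on the finitely many pairs consisting of a matching $M\in\Omega$ and a simple input-output path of $\mathcal G_M$. ◇

## 8 Discussion

Theorem 2.6 extends the two mechanisms of Ma et al. [10] to an exact criterion for networks of any size. It also gives a converse to the monotone systems obstruction: a free network is incapable of stable homeostasis only if it becomes monotone when its cascades are collapsed. Theorem 2.7 selects the patterns of [7] that are compatible with given signs and with stability.

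These results concern linear stability and general admissible systems. A particular kinetic law may exclude further types. In Proposition 3.3, perfect adaptation is robust to changes in the rate constants, but the exponents are held fixed.

We have not found an exact criterion when self-couplings are prescribed and lags are forbidden. Theorem 2.8 then gives only a necessary condition. The following example shows that an exact criterion would have to depend on the lengths of paths, as well as on their signs and intersections.

**Example 8.1.** Take the arrows $\iota\to o\to q$, $\iota\rightleftarrows p\rightleftarrows q$ and $q\to r\dashv p$, all positive except the last. Let $o$ be the only node with a positive self-loop.

Homeostasis requires $\det A[p,q,r]=0$. Eliminating $r$ from $A+tI$ leaves the coupling
$$\xi(t)=J_{pq}-\frac{|J_{pr}|\,J_{rq}}{t+A_{rr}}$$
from $q$ to $p$. Homeostasis forces $\xi(0)>0$, and then $\xi(t)>0$ for all $t\ge0$. If $A$ were stable, the argument of Lemma 4.2 would make the reduced matrix a nonsingular M-matrix. This would give $\det A[p,q,r]>0$. So the network does not support stable homeostasis.

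Now replace $q\to p$ by a positive path $q\to z\to p$. Put $A_{oo}=-1$ and let the other diagonal entries be $1$. Give $\iota\to p$, $r\dashv p$ and $z\to p$ the weights $2,2,3$, and give all other arrows weight $1$. Then $\det A[p,q,r,z]=0$. In the order $p,q,r,\iota,o,z$, the leading principal minors are $1,1,3,1,1,1$. By Lemma 3.1, the subdivided network supports stable homeostasis. ◇
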